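\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, hyperref}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\leqs}{\leq_s}
\newcommand{\leqdom}{\leq_{\mathit{dom}}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}

\begin{document}
\title[Ribbons and dominance orders]{Ribbon Schur functions and products of dominance orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a difference of two ribbon Schur functions is Schur positive, then the row lengths of the two ribbons are comparable in dominance order, and so are their column lengths. We prove two converses. Among ribbons whose long rows and long columns have distinct lengths in a fixed relative order, the Schur positivity order is exactly a product of two dominance orders. For arbitrary ribbons, the dominance inequalities imply Schur positivity once they hold with a margin linear in the number of corners, and a linear margin cannot be avoided. In particular, when the number of rows is fixed, dominance decides Schur positivity for almost all pairs of ribbons.
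\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A symmetric function is \emph{Schur positive} if its coefficients in the Schur basis are non-negative. For skew diagrams $A$ and $B$, write $B\leqs A$ if $s_A-s_B$ is Schur positive. This says that one skew representation of the symmetric group embeds in another, and one would like to read the answer off the diagrams. The basic test case is that of \emph{ribbons}, the connected skew diagrams with no 2-by-2 block of boxes, which give the descent representations.

McNamara and van Willigenburg \cite{MvW09} posed the problem of characterizing $\leqs$ on ribbons. They solved it for multiplicity-free ribbons, which have at most two rows and at most two columns of length greater than one, and found essentially a product of two chains. For general ribbons there are well-known necessary conditions \cite{McN}: if $\beta\leqs\alpha$, then the row lengths of $\beta$ dominate those of $\alpha$, and likewise for columns. King, Welsh and van Willigenburg \cite[Theorem 3.3]{KWvW} showed that dominance is also sufficient when the row lengths of both ribbons decrease from top to bottom. Later work \cite{MvW12,TvW} concentrated on the top of the order, where all rows have nearly the same length, and Sun and Zhao \cite{SZ} recently determined the maximal elements.

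Our goal is to describe the order as a whole. We show that the necessary conditions are close to sufficient, and we measure how close.

First, fix the relative order of the lengths of the long rows, and that of the long columns, taking these lengths to be distinct. Theorem~\ref{th:pattern} says that the necessary conditions are then exactly sufficient. Thus the product of two chains of \cite{MvW09} is the two-part case of a product of two dominance orders, and the decreasing arrangement of \cite{KWvW} can be replaced by any other.

Second, our main result, Theorem~\ref{th:main}, compares ribbons with no restriction on arrangement. Suppose $\alpha$ has $p$ rows and $q$ columns of length greater than one. If the dominance inequalities for rows hold with $9p$ boxes to spare, and those for columns hold with $9q$ boxes to spare, then $\beta\leqs\alpha$. No margin is needed for the columns if both end rows of $\alpha$ have length at least two. The margins do not depend on the number $N$ of boxes, so this solves the ribbon problem asymptotically. For example, among ribbons with a fixed number of rows, $\leqs$ agrees with dominance of row lengths on all but a proportion $O(1/N)$ of pairs.

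Third, a linear margin is really needed. When the row lengths grow quickly, Theorem~\ref{th:sharp} determines to within four boxes the margin that makes the arrangement of $\alpha$ irrelevant.

We do not obtain a complete characterization: pairs with different arrangements and small margins remain undecided. That range includes the delicate comparisons of \cite{SZ,TvW} between rearrangements of the same rows.

The proofs move boxes between rows that may be far apart. Earlier moves of this kind require the two rows to be adjacent or separated by equal rows \cite[Corollary 2.8 and Theorem 2.13]{KWvW}, or require one of them to be a very long first row \cite[Section 3]{TvW}. We derive unrestricted moves from a lemma on reversing part of a ribbon. Its closest predecessor is the block reversal inequality \cite[Theorem 4]{SZ}, which extends \cite[Theorem 33]{TvW}, rests on the inequality of Lam, Postnikov and Pylyavskyy \cite{LPP}, and assumes inequalities between all prefix sums. We need a form that depends only on first differences, and we prove it using Fomin's growth diagrams.

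Section~\ref{sec:prelim} fixes notation and recalls growth diagrams. Section~\ref{sec:fundamental} establishes the moves. Section~\ref{sec:main} proves the two converses, and Section~\ref{sec:sharp} studies the size of the margin. We finish with some remarks in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ribbons and runs}

For partitions $\sigma$ and $\tau$ of the same size, $\sigma\leqdom\tau$ means that $\sigma_1+\cdots+\sigma_j\leq\tau_1+\cdots+\tau_j$ for all $j$, where missing parts are zero. The number of parts of $\sigma$ is $\ell(\sigma)$.

We identify a ribbon with $N$ boxes with its composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of row lengths, and also with its \emph{word}
\[
0^{\alpha_1-1}\,1\,0^{\alpha_2-1}\,1\cdots1\,0^{\alpha_\ell-1}
\]
of length $N-1$. Its skew Schur function is $r(\alpha)$. The \emph{descent word} of a standard Young tableau has a $1$ in position $k$ if $k+1$ lies in a lower row than $k$, and a $0$ otherwise. By \cite{Ges}, the coefficient of $s_\lambda$ in $r(\alpha)$ is the number of standard tableaux of shape $\lambda$ whose descent word is the word of $\alpha$.

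We write $w^*$ for the reverse of a word $w$. Reversal rotates the ribbon, so $r(w^*)=r(w)$. The involution $\omega$ exchanges the letters $0$ and $1$ and preserves $\leqs$. Hence each result about rows has a \emph{transpose} about columns.

The maximal blocks of $0$'s in a word are its \emph{horizontal runs}, and the maximal blocks of $1$'s are its \emph{vertical runs}. Their lengths form partitions $\hor(\alpha)$ and $\ver(\alpha)$. These are obtained by subtracting one from each row length and from each column length, respectively. Their numbers of parts differ by at most one.

\begin{example}
The ribbon $(4,1,1,3,2)$ has word $0001110010$, so $\hor=(3,2,1)$ and $\ver=(3,1)$.
\end{example}

In this language the necessary conditions read as follows.

\begin{lemma}[{\cite[Lemmas 3.1--3.3]{MvW09}}]\label{lem:necessary}
If $\beta\leqs\alpha$, then $\alpha$ and $\beta$ have the same number of boxes and the same number of rows, and
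\begin{equation}\label{eq:dom}
\hor(\alpha)\leqdom\hor(\beta),\qquad \ver(\alpha)\leqdom\ver(\beta).
\end{equation}
\end{lemma}

\begin{definition}
Let $\alpha$ and $\beta$ have the same numbers of boxes and rows. Their \emph{margins} are
\[
m_j=\sum_{i\leq j}\bigl(\hor(\beta)_i-\hor(\alpha)_i\bigr),\qquad
m'_j=\sum_{i\leq j}\bigl(\ver(\beta)_i-\ver(\alpha)_i\bigr).
\]
\end{definition}

Thus $m_j$ is the total length of the $j$ longest rows of $\beta$ minus that for $\alpha$, and \eqref{eq:dom} says that all margins are non-negative.

\subsection{Growth arrays}

The facts in this subsection are standard; see Fomin's appendix \cite[A1.2]{ECII}, and \cite{CGP} for partial evacuations.

A \emph{growth array} is a family of partitions $T_{i,j}$, for $0\leq i\leq j\leq N$, with the following properties. We have $T_{i,i}=\emptyset$. For $i<j$, the partition $T_{i,j}$ is obtained by adding one box to $T_{i+1,j}$, and also by adding one box to $T_{i,j-1}$. Finally, for $j-i\geq2$, we have $T_{i+1,j}\neq T_{i,j-1}$ whenever two partitions lie strictly between $T_{i+1,j-1}$ and $T_{i,j}$.

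The last rule determines either of $T_{i+1,j}$ and $T_{i,j-1}$ from the other three partitions. So fix a path from a point $(c,c)$ to $(0,N)$ in which each step lowers $i$ or raises $j$ by one. Any saturated chain of partitions starting at $\emptyset$, placed along this path, extends to a unique growth array. The path $(0,0),(0,1),\ldots,(0,N)$ identifies growth arrays with standard tableaux $T$ of shape $T_{0,N}$. Here $T_{i,j}$ is the shape of the rectification of the entries $i+1,\ldots,j$.

Let $c(\lambda/\mu)$ denote the content, column minus row, of a single box $\lambda/\mu$. If $w$ is the descent word of $T$, then for all $i<k<j$,
\begin{align}
w_k=1&\iff c(T_{i,k+1}/T_{i,k})<c(T_{i,k}/T_{i,k-1}),\label{eq:right}\\
w_k=1&\iff c(T_{k-1,j}/T_{k,j})<c(T_{k,j}/T_{k+1,j}).\label{eq:left}
\end{align}
The two contents being compared are never equal. Statement \eqref{eq:right} says that jeu de taquin preserves descents. In particular, $w_k=1$ if and only if $T_{k-1,k+1}=(1,1)$. Statement \eqref{eq:left} follows on applying \eqref{eq:right} to the reflected array $(T_{N-j,N-i})$.

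For $0\leq a<b\leq N$, the \emph{partial evacuation} $\xi_{a,b}T$ is the array $T'$ with
\[
T'_{i,j}=T_{a+b-j,\,a+b-i}\quad(a\leq i\leq j\leq b),\qquad
T'_{i,j}=T_{i,j}\quad(i\leq a,\ j\geq b).
\]
A path through $(a,b)$ shows that $T'$ exists and is unique. The map $\xi_{a,b}$ is an involution that preserves the shape. By \eqref{eq:right} with $i=a$ and \eqref{eq:left} with $j=b$, it reverses the letters of the descent word strictly between positions $a$ and $b$, and it fixes the letters outside $[a,b]$. The letters in positions $a$ and $b$ may change.

\section{Fundamental relations}\label{sec:fundamental}

We compare words lexicographically, ranking the end of a word above $0$ and below $1$. For example, $10<1<11$.

\begin{lemma}\label{lem:reversal}
Let $u,v,x$ be words with $v<v^*$ and $u^*<x$. Then $uvx\leqs uv^*x$.
\end{lemma}

\begin{proof}
Let $w=uvx$ and $w'=uv^*x$, both of length $N-1$. We construct a shape-preserving injection from tableaux with descent word $w$ to tableaux with descent word $w'$. It is convenient to give every word a $0$ in position $0$ and a $1$ in position $N$.

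Let $k\mapsto\bar k$ be the reflection in the centre of $v$. The first difference between $u^*$ and $x$, and the first difference between $v$ and $v^*$, give positions $k_0<k_1<\bar k_1$ such that
\[
(w_{k_0},w_{\bar k_0})=(w_{k_1},w_{\bar k_1})=(0,1),\qquad w_k=w_{\bar k}\quad(k_0<k<k_1).
\]
For $k_0\leq k\leq k_1$, put $\xi_k=\xi_{k,\bar k}$. If $T$ has descent word $w$, then the descent word of $\xi_kT$ agrees with $w'$ except perhaps in positions $k$ and $\bar k$. Call $k$ \emph{good} for $T$ if it agrees there as well. For $k<k_1$ this means that $\xi_k$ fixes those two letters, and for $k=k_1$ it means that $\xi_k$ exchanges them.

Consider the four contents
\begin{align*}
L_k&=c(T_{k,\bar k}/T_{k+1,\bar k}),& L'_k&=c(T_{k-1,\bar k}/T_{k,\bar k}),\\
R_k&=c(T_{k,\bar k}/T_{k,\bar k-1}),& R'_k&=c(T_{k,\bar k+1}/T_{k,\bar k}).
\end{align*}
We set $L'_k=+\infty$ if $k=0$, and $R'_k=-\infty$ if $\bar k=N$; this can only occur for $k=k_0$. By \eqref{eq:right} and \eqref{eq:left}, we have $w_k=1$ exactly when $L'_k<L_k$, and $w_{\bar k}=1$ exactly when $R'_k<R_k$. The map $\xi_k$ exchanges $L_k$ and $R_k$, and fixes $L'_k$ and $R'_k$.

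We first show that some $k$ is good. Suppose not. Note that for $k>k_0$,
\begin{equation}\label{eq:pass}
L'_k>R'_k\quad\Longrightarrow\quad L_{k-1}>R_{k-1}.
\end{equation}
Indeed, the two boxes added to $T_{k,\bar k}$ are then different, so $T_{k-1,\bar k+1}$ contains both, and $(L_{k-1},R_{k-1})=(L'_k,R'_k)$.

At $k=k_1$ we have $L'_k>L_k$ and $R'_k<R_k$. Since $k$ is not good, either $L'_k>R_k$ or $R'_k<L_k$. In both cases $L'_k>R'_k$.

Next let $k_0<k<k_1$, and assume $L_k>R_k$. If $w_k=w_{\bar k}=0$, then $L'_k>L_k>R_k$, so $\xi_k$ fixes the letter in position $k$. It must therefore change the other letter, which gives $R'_k<L_k<L'_k$. If $w_k=w_{\bar k}=1$, then $R'_k<R_k<L_k$, so $\xi_k$ fixes the letter in position $\bar k$. It must change the other letter, which gives $L'_k>R_k>R'_k$.

By \eqref{eq:pass} and downward induction, $L_k>R_k$ for $k=k_0$. There we have $L'_k>L_k>R_k>R'_k$, so $\xi_k$ fixes both letters. Thus $k_0$ is good, a contradiction.

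Now send $T$ to $T'=\xi_kT$, where $k$ is the least good index. For $k_0\leq h<k$, the four contents with index $h$ are the same for $T$ and $T'$, because they involve only entries $T_{i,j}$ with $i\leq k$ and $j\geq\bar k$. Since $h$ is not good for $T$, the map $\xi_h$ changes a letter of $T'$ in position $h$ or $\bar h$, where $w$ and $w'$ agree. Hence $k$ is the least index for which $\xi_kT'$ has descent word $w$. So $T'$ determines $k$, and therefore $T$.
\end{proof}

Switching two objects at the first possible place is the device familiar from non-intersecting paths and from cell transfer \cite{LP}. The next lemma lists the moves that we will use.

\begin{lemma}\label{lem:moves}
Choose any two rows of a ribbon, of lengths $a>b$. Replace these lengths by $a-\delta$ and $b+\delta$, respectively. The ribbon weakly increases in the order $\leqs$ in each of the following cases.
\begin{enumerate}
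\item We have $1\leq\delta\leq a-b-1$, and the order of the rows strictly between the two chosen rows is reversed.
\item We have $2\leq\delta\leq a-b-2$, and all other rows stay in place.
\item We have $\delta=1$ and $a-b\geq3$, and all other rows stay in place.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation, the word is $u\,0^{a-1}v\,0^{b-1}x$. Here $v$ begins and ends with $1$, and $x$ is empty or begins with $1$.

For (1), apply Lemma~\ref{lem:reversal} to the three words $u\,0^{a-1-\delta}$, $0^\delta v$ and $0^{b-1}x$. Its hypotheses hold because $\delta\geq1$ and $a-1-\delta\geq b$.

For (2), apply (1) twice, first with one box and then with $\delta-1$ boxes.

For (3), there is nothing beyond (1) to prove if $v=v^*$. If $v<v^*$, first replace $v$ by $v^*$ using Lemma~\ref{lem:reversal}, which applies since $a>b$, and then use (1). If $v^*<v$, first use (1), and then replace $v^*$ by $v$ using Lemma~\ref{lem:reversal}, which applies since $a-1>b+1$.
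\end{proof}

\section{Products of dominance orders}\label{sec:main}

\subsection{Ribbons with the same pattern}

\begin{proposition}\label{prop:inplace}
Suppose that some rows of $\alpha$, in any positions, are labelled $1,\ldots,p$ and have lengths $a_1>\cdots>a_p$. Obtain $\gamma$ by giving these rows positive lengths $c_1,\ldots,c_p$ with the same sum. If $c_1+\cdots+c_j\geq a_1+\cdots+a_j$ for all $j$, then $\gamma\leqs\alpha$.
\end{proposition}

\begin{proof}
If $c\neq a$, let $j$ be least with $c_j<a_j$. Then $c_i>a_i$ for some $i<j$, and $c_i-c_j\geq a_i-a_j+2\geq3$. By Lemma~\ref{lem:moves}(3) we may move a box from row $i$ to row $j$. The inequalities between partial sums still hold, and $\sum_k|c_k-a_k|$ decreases.
\end{proof}

\begin{definition}
Two ribbons have the \emph{same pattern} if the following two conditions hold.
\begin{itemize}
\item Their words have the same first letter and the same number of runs, so that their runs correspond.
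\item For each of the two kinds of run, either all corresponding runs of that kind have equal lengths, or the runs of that kind have distinct lengths within each ribbon and these lengths are in the same relative order in both.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:pattern}
If $\alpha$ and $\beta$ have the same pattern, then
\[
\beta\leqs\alpha\quad\text{if and only if}\quad
\hor(\alpha)\leqdom\hor(\beta)\ \text{ and }\ \ver(\alpha)\leqdom\ver(\beta).
\]
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. For sufficiency, use Proposition~\ref{prop:inplace} to change the horizontal runs of $\beta$ into those of $\alpha$, if they differ. This leaves the vertical runs alone. Then use the transpose of the proposition on the vertical runs.
\end{proof}

\begin{example}
The ribbons $(4,7,3,5)$ and $(3,9,2,5)$ have the same pattern, and the margins $m_1,m_2,m_3$ are $2,2,1$. Hence $r(4,7,3,5)-r(3,9,2,5)$ is Schur positive.
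\end{example}

\subsection{Arbitrary ribbons}

We now allow any arrangements and any numbers of runs. Our first lemma reaches prescribed run lengths, with no control over their order. The second pays a bounded number of boxes to put them in order.

\begin{lemma}\label{lem:lengths}
Let $\sigma\leqdom\hor(\beta)$ and $\tau\leqdom\ver(\beta)$, with $|\ell(\sigma)-\ell(\tau)|\leq1$. Then there is a ribbon $\gamma$ with $\beta\leqs\gamma$, $\hor(\gamma)=\sigma$ and $\ver(\gamma)=\tau$.
\end{lemma}

\begin{proof}
Let $\beta$ have $p$ horizontal and $q$ vertical runs. Suppose $\hor(\beta)\neq\sigma$. By the description of covers in dominance order, we can move a box from a part $s$ of $\hor(\beta)$ to a part $t\leq s-2$, possibly zero, so that the result still dominates $\sigma$.

If $t>0$, Lemma~\ref{lem:moves}(1) carries out this step without changing $\ver(\beta)$. The same is true if $t=0$ and $p\leq q$. In that case the word begins or ends with $1$, and we move the box to an end row of length one.

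In the remaining case $t=0$ and $p=q+1$. Then $p<\ell(\sigma)$, so $q<p\leq\ell(\tau)$, and hence $\ver(\beta)\neq\tau$. As $q\leq p$, the transposed step can be carried out instead.

The argument is symmetric in the two kinds of run. So we can always lower one of the two partitions, until they reach $\sigma$ and $\tau$.
\end{proof}

Call a vertical run \emph{interior} if it lies between two horizontal runs.

\begin{lemma}\label{lem:sort}
Let $\hor(\alpha)=(a_1,\ldots,a_p)$ with $p\geq2$, and let $\gamma$ be a ribbon with $p$ horizontal runs and
\[
\hor(\gamma)=(a_1+M,\,a_2,\ldots,a_{p-1},\,a_p-M),\qquad M=9p-1.
\]
Suppose that $\alpha$ and $\gamma$ begin with the same number of $1$'s, end with the same number of $1$'s, and have the same multiset of interior vertical runs. Then $\gamma\leqs\alpha$.
\end{lemma}

\begin{proof}
Call the longest and shortest horizontal runs of $\gamma$ by the names $H$ and $L$. At each stage they will have lengths $a_1+s$ and $a_p-s$, where initially $s=M$, and the other horizontal runs will have lengths $a_2,\ldots,a_{p-1}$. The \emph{cost} of an operation is the amount by which it lowers $s$. We assume for now that $s\geq4$.

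By Lemma~\ref{lem:moves}(1), we can reverse the part of the word between $H$ and $L$ at cost $1$.

We can also exchange $H$ or $L$ with any other horizontal run at cost $2$, leaving everything else in place. To see this, note that Lemma~\ref{lem:moves}(2) gives two operations on runs of lengths $a$ and $b$ with $a-b\geq4$. The choice $\delta=2$ moves two boxes from the longer run to the shorter. The choice $\delta=a-b-2$ moves two boxes in this way and also makes the runs trade places. The second operation exchanges $H$ and $L$. Now let $Z$ be another horizontal run.
\begin{itemize}
\item To exchange $H$ and $Z$, apply the second operation to $H$ and $Z$, and then the first to $Z$ and $L$.
\item To exchange $L$ and $Z$, apply the first operation to $H$ and $Z$, and then the second to $Z$ and $L$.
\end{itemize}
In every case the lengths involved differ by at least $s$.

Two exchanges bring $H$ and $L$ to any two prescribed positions. So any block of consecutive interior vertical runs can be reversed at cost at most $5$. There are $p-1$ interior vertical runs, and at most $p-2$ such reversals put them in the order in which they occur in $\alpha$.

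Next we put the horizontal runs in the positions they have in $\alpha$, one at a time. To place a run other than $H$, exchange $H$ into the required position, and then exchange $H$ with that run. This takes at most $2(p-1)$ exchanges in all, after which $H$ is in place too.

The total cost is at most $5(p-2)+4(p-1)=9p-14$, so $s\geq4$ throughout. Finally, move $s$ boxes from $H$ to $L$ using Lemma~\ref{lem:moves}(2). The result is $\alpha$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{th:main}
Let $\alpha$ and $\beta$ be ribbons satisfying the necessary conditions \eqref{eq:dom}, and let $\alpha$ have $p$ horizontal and $q$ vertical runs. Suppose that
\[
m_j\geq9p\qquad(1\leq j<p),
\]
and that at least one of the following holds:
\begin{enumerate}
\item $m'_j\geq9q$ for $1\leq j<q$;
\item the top and bottom rows of $\alpha$ have length at least two.
\end{enumerate}
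Then $r(\alpha)-r(\beta)$ is Schur positive.
\end{theorem}

\begin{proof}
If $p\leq1$, let $\sigma=\hor(\alpha)$. Otherwise obtain $\sigma$ from $\hor(\alpha)$ by adding $9p-1$ to the first part and subtracting $9p-1$ from the last. Since $\hor(\beta)$ has at most $p$ parts, we then have $\hor(\alpha)_p\geq m_{p-1}\geq9p$. So in either case $\sigma$ has $p$ parts, and $\sigma\leqdom\hor(\beta)$.

In case (1), define $\tau$ from $\ver(\alpha)$ and $q$ in the same way. In case (2), let $\tau=\ver(\alpha)$. Lemma~\ref{lem:lengths} gives a ribbon $\gamma$ with $\beta\leqs\gamma$, $\hor(\gamma)=\sigma$ and $\ver(\gamma)=\tau$. It has the same numbers of horizontal and vertical runs as $\alpha$. After rotating $\gamma$ if $p=q$, we may assume that the two words have the same first letter.

In case (2), both words begin and end with $0$, and they have the same multiset of vertical runs. So $\gamma\leqs\alpha$ by Lemma~\ref{lem:sort}; if $p=1$, then $\gamma=\alpha$.

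In case (1), obtain $\gamma'$ from $\gamma$ by replacing its sequence of vertical runs with that of $\alpha$. Then $\gamma\leqs\gamma'$ by the transpose of Lemma~\ref{lem:sort}, and $\gamma'\leqs\alpha$ by Lemma~\ref{lem:sort} itself. If $q\leq1$ or $p\leq1$, the corresponding step is an equality.
\end{proof}

Let $t\alpha$ be the ribbon obtained by multiplying the length of every run of $\alpha$ by $t$. This operation multiplies all margins by $t$. Hence the strict form of the necessary conditions becomes sufficient after a bounded amount of stretching.

\begin{corollary}\label{cor:stretch}
Suppose that \eqref{eq:dom} holds, that $m_j>0$ for $1\leq j<p$, and that $m'_j>0$ for $1\leq j<q$. Then $t\beta\leqs t\alpha$ for all $t\geq9\max\{p,q\}$.
\end{corollary}

\begin{corollary}\label{cor:almostall}
Fix $\ell\geq2$. For all but a proportion $O(1/N)$ of the pairs $(\alpha,\beta)$ of ribbons with $N$ boxes and $\ell$ rows, we have $\beta\leqs\alpha$ if and only if the row lengths of $\beta$ dominate those of $\alpha$.
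\end{corollary}

\begin{proof}
There are $\binom{N-1}{\ell-1}^2$ pairs. Discard those in which $\alpha$ has a row of length one, and those in which $0\leq m_j<9\ell$ for some $1\leq j<\ell$. Each discarded pair satisfies one of a bounded number of non-trivial affine equations in the row lengths, so only $O(N^{2\ell-3})$ pairs are discarded.

For the remaining pairs, $p=\ell$, and $\ver(\alpha)=(1^{\ell-1})$ is the least partition of its size in dominance order. If some $m_j$ is negative, apply Lemma~\ref{lem:necessary}. Otherwise apply Theorem~\ref{th:main}(2).
\end{proof}

\section{The size of the margin}\label{sec:sharp}

In this section $\alpha$ and $\beta$ have $N$ boxes and $\ell$ rows. Their row lengths are distinct, say $a_1>\cdots>a_\ell$ and $b_1>\cdots>b_\ell$. In each ribbon we label the rows $1,\ldots,\ell$ from longest to shortest.

For $1\leq j<\ell$, delete the rows $1,\ldots,j$ from $\alpha$, and let $n_j(\alpha)$ be the number of blocks of consecutive rows that remain. Equivalently, $\ell-j-n_j(\alpha)$ is the number of adjacent pairs of rows with both labels greater than $j$. As the arrangement varies, $n_j$ takes all values from $1$ to $\min\{j+1,\ell-j\}$.

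The \emph{valley} is the arrangement $1,3,5,\ldots,6,4,2$. It has $n_j=1$ for all $j$. This arrangement is familiar from Supnick's case of the travelling salesman problem \cite{Sup}, and the analogous ribbon with two row lengths is studied in \cite{MvW12,TvW}.

\begin{theorem}\label{th:sharp}
\
\begin{enumerate}
\item If $\beta\leqs\alpha$ and $b_j\geq b_{j+1}+\cdots+b_\ell$, then $m_j\geq n_j(\beta)-n_j(\alpha)$.
\item If $b_j-b_{j+1}\geq7$ and $m_j\geq n_j(\beta)+3$ for all $1\leq j<\ell$, then $\beta\leqs\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (1). Let $A$ be the disjoint union of the blocks left after deleting the rows $1,\ldots,j$ from $\alpha$, and define $B$ from $\beta$ in the same way. Their numbers of columns are
\[
c_A=\sum_{i>j}(a_i-1)+n_j(\alpha),\qquad c_B=\sum_{i>j}(b_i-1)+n_j(\beta).
\]
We must show that $c_B\leq c_A$.

Cutting a ribbon between two rows increases it in the order $\leqs$, so $h_{a_1}\cdots h_{a_j}s_A-r(\alpha)$ is Schur positive. Every $s_\mu$ occurring in $s_A$ has $\mu_1\leq c_A$. By the Pieri rule, every $s_\lambda$ occurring in $r(\alpha)$ therefore has $\lambda_{j+1}\leq c_A$.

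Let $\mu$ be the conjugate of the partition of column lengths of $B$. Then $s_\mu$ occurs in $s_B$, and $\mu_1=c_B\leq b_j$. Hence $\lambda=(b_1,\ldots,b_j,\mu_1,\mu_2,\ldots)$ is a partition, and $s_\lambda$ occurs in $h_{b_1}\cdots h_{b_j}s_B$. Now use the Jacobi--Trudi expansion
\[
r(\beta)=\sum_\gamma(-1)^{\ell-\ell(\gamma)}h_\gamma,
\]
where $\gamma$ ranges over the compositions obtained by merging adjacent parts of $\beta$. The terms in which none of the rows $1,\ldots,j$ is merged sum to $h_{b_1}\cdots h_{b_j}s_B$. In every other term, the $j$ largest parts of $\gamma$ sum to more than $b_1+\cdots+b_j$, so $s_\lambda$ does not occur in $h_\gamma$. Thus $s_\lambda$ occurs in $r(\beta)$, and hence in $r(\alpha)$. It follows that $c_B=\lambda_{j+1}\leq c_A$.

To prove (2), we sort an arrangement into the valley in steps $i=1,\ldots,\ell-1$. Before step $i$, the rows $1,\ldots,i-1$ are in their final positions and the other rows occupy an interval. Let $z$ be the row at the end of this interval where row $i$ belongs. If $z=i$, do nothing. Otherwise reverse the rows from $z$ to $i$ inclusive. Up to reflection, the step is
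\begin{equation}\label{eq:step}
\ldots,\ i-2,\ z,\ldots,i,\ y,\ \ldots\quad\longrightarrow\quad
\ldots,\ i-2,\ i,\ldots,z,\ y,\ \ldots.
\end{equation}
Here $z>i$, and either $y>i$ or $y=i-1$. Row $i-2$ is absent if $i\leq2$, and row $y$ can be absent only if $i=1$.

Apply these steps first to $\alpha$. If row $y$ is absent, the step is a rotation. Otherwise, row $i$ is longer than row $z$, and row $i-2$ is either absent or longer than row $y$. So Lemma~\ref{lem:reversal} shows that the right side of \eqref{eq:step} is below the left side. Hence the valley with row lengths $a_1,\ldots,a_\ell$ is below $\alpha$.

Next apply the steps to $\beta$, keeping the labels fixed. We accompany each reversal by the transfer of one box, in order to move upward.
\begin{itemize}
\item If $i\leq2$ or $z<y$, move a box from row $i$ to row $z$. This is Lemma~\ref{lem:moves}(1) for the rows $i$ and $z$, with $\delta=a-b-1$.
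\item Otherwise move a box from row $i-2$ to row $y$. This is Lemma~\ref{lem:moves}(1) for the rows $i-2$ and $y$, with $\delta=1$.
\end{itemize}
The box always moves to a row with a larger label. We must check that the giving row is longer than the receiving row by at least two.

Each row gives at most two boxes. A row $k$ receives at most two boxes in steps $1$ and $2$, and at most one as row $i-1$ in a later step. Every other time it receives a box, we have $k=\min\{z,y\}>i$, and the step makes $k$ adjacent to a row with a larger label. Such an adjacency survives until step $k$, so this happens at most twice. Hence, before any transfer, the giving row has lost at most one box and the receiving row has gained at most four. Their lengths differ by at least $7-5=2$, as required.

Finally, we count the boxes that move from a label at most $j$ to a label greater than $j$. The step \eqref{eq:step} replaces the adjacent pairs $\{i-2,z\}$ and $\{i,y\}$ by $\{i-2,i\}$ and $\{z,y\}$. So it lowers $n_j$ by one if $i\leq j<\min\{z,y\}$, and otherwise leaves $n_j$ unchanged. For $i\geq3$, the box crosses $j$ only if the step lowers $n_j$ or $i\in\{j+1,j+2\}$. Allowing for steps $1$ and $2$, at most
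\[
(n_j(\beta)-1)+2+2\leq m_j
\]
boxes cross $j$.

We have therefore moved up from $\beta$ to a valley whose row lengths $c_1,\ldots,c_\ell$ satisfy $c_1+\cdots+c_j\geq a_1+\cdots+a_j$ for all $j$. By Proposition~\ref{prop:inplace}, it is below the valley with row lengths $a_1,\ldots,a_\ell$, which is below $\alpha$.
\end{proof}

Taking $\alpha$ to be a valley in part (1) gives the following.

\begin{corollary}\label{cor:sharp}
Suppose that $b_j\geq b_{j+1}+\cdots+b_\ell+7$ for $1\leq j<\ell$. For $\beta$ to lie below every arrangement of rows of lengths $a_1>\cdots>a_\ell$, it is necessary that $m_j\geq n_j(\beta)-1$ for all $1\leq j<\ell$, and sufficient that $m_j\geq n_j(\beta)+3$ for all $1\leq j<\ell$.
\end{corollary}

In particular, the margin in Theorem~\ref{th:main} is optimal up to a constant factor. To see this, let $\ell\geq5$. Choose $\beta$ with rapidly decreasing $b_i\geq2$, arranged so that $n_j(\beta)=\lceil\ell/2\rceil$ for $j=\lfloor\ell/2\rfloor$. Move $\lceil\ell/2\rceil-2$ boxes from the longest row to the shortest, and let $\alpha$ be the valley with the resulting lengths. Then $p=\ell$, and $m_1,\ldots,m_{\ell-1}$ all equal $\lceil p/2\rceil-2$. The other hypotheses of Theorem~\ref{th:main}(2) hold, but $\beta\not\leqs\alpha$.

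\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}
Sliding the rows of a connected skew diagram apart turns it into a ribbon with the same row lengths, and moves it up in the order $\leqs$ \cite[Proposition 3.3]{MvW12}. So Theorem~\ref{th:main} also applies when the smaller diagram is not a ribbon. Let $B$ be any connected skew diagram with $\ell$ rows, and let $\alpha$ be a ribbon of the same size with $\ell$ rows, each of length at least two. If, for every $1\leq j<\ell$, the $j$ longest rows of $B$ contain at least $9\ell$ more boxes than the $j$ longest rows of $\alpha$, then $B\leqs\alpha$.
\end{remark}

\begin{remark}
Every positivity statement about two ribbons proved here is obtained by composing Lemma~\ref{lem:reversal}, rotation and transposition. Each one therefore comes with an explicit shape-preserving injection on standard tableaux.
\end{remark}

\begin{remark}
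The two parts of Theorem~\ref{th:sharp} nearly meet when $\alpha$ is a valley, but part (2) does not use the arrangement of $\alpha$. It is natural to ask whether, for rapidly decreasing row lengths, the condition
\[
m_j\geq\max\{0,\,n_j(\beta)-n_j(\alpha)\}+C
\]
is sufficient for some absolute constant $C$. A positive answer would determine the order on these ribbons up to a bounded number of boxes, independently of the number of rows.
\end{remark}

\end{document}
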